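\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf e}
\newcommand{\ww}{\mathsf w}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator*{\mean}{mean}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Gabor phase retrieval at the critical density]{Gabor phase retrieval at the critical sampling density and at a fixed noise level}
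\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reconstruct a signal on $\R^d$ from noisy samples of the modulus of its Gabor transform. The samples lie on an arbitrarily small random perturbation of a lattice of any density $D>2$. For each signal with bounded spectrogram and arbitrary noise of size $\sigma$, we recover the Gabor coefficients with relative error $\sigma^{1-o(1)}/\sqrt{\lambda_2}$, where $\lambda_2$ is the spectral gap of the signal associated graph. For $d=1$ this takes time polynomial in the size of the signal and in $1/\sigma$.

For a white signal on a time-frequency cube of side $L$ and independent Gaussian noise, we determine the best possible mean squared error up to a factor $\sigma^{o(1)}$. It is $\sigma^2$ for $d\ge2$, whatever the value of $L$, and $\min\{1,\sigma^2\log L\}$ for $d=1$. At each fixed small noise level, these rates are attained in time linear in the number of samples. Below density $2$ no method attains them.
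\end{abstract}

\maketitle

\section{Introduction}

In phase retrieval one observes the modulus of a linear transform of a signal and asks for the signal, up to a constant factor of modulus one. A basic model, which underlies ptychography and spectrogram inversion in audio, is the Gabor transform
\[
\G f(x,\omega)=2^{d/4}\int_{\R^d}f(u)\,e^{-\pi|u-x|^2}e^{-2\pi i\omega\cdot u}\,du,\qquad (x,\omega)\in\R^{2d}.
\]
The function $|\G f|$ determines $f$ in this sense. A reconstruction method, however, sees only finitely many noisy samples of it. A time-frequency region of volume $V$ carries about $V$ complex degrees of freedom, so counting parameters suggests that $2V$ samples are needed. We show that slightly more than this suffices for efficient and stable reconstruction, and we determine how much random noise can be tolerated.

\subsection{Aim and related results}
No lattice of samples determines all signals \cite{AW,GL1}. A union of three perturbed lattices does \cite{GLR}. Recently de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} proved the existence of a uniformly discrete uniqueness set, with separation $10^{-7}\sqrt d$.

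Even with complete data the problem is not uniformly stable \cite{CCD,AG}. Grohs and Rathmair \cite{GR1,GR2} bounded the instability in terms of the connectivity of the spectrogram; see also \cite{BDPTR} for stability in $L^2$ at the Gaussian. For local measurements, the worst-case amplification of noise grows polynomially with the size of the signal \cite{IMP}.

Reconstruction guarantees are known for Gaussian shift-invariant spaces \cite{GL2} and for several windows \cite{AY,CLSZ}. Our starting point is the method of Jaming and Rathmair \cite{JR}, which treats general signals on $\R$ by two semidefinite programs. If the error in $|\G f|^2$ is at most $\eps$, it recovers a vector $v$ of $N$ Gabor coefficients with error of order $\eps^{1/4}(1+\|v\|/\sqrt{\lambda_2})$. It needs a sampling density of order $\log(1/\eps)$ and a noise level $\eps\lesssim N^{-2}$. This leaves two questions.
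\begin{enumerate}
\item What is the least sampling density at which signals can be reconstructed stably and efficiently?
\item Must the noise tend to zero as the signal grows, and if so, how fast?
\end{enumerate}
For large random measurement matrices, the information-theoretic threshold is two measurements per complex unknown, while approximate message passing needs more \cite{MLKZ}. It is thus not clear in advance that an efficient method can reach density $2$.

\subsection{Contribution}
Theorem \ref{thm:every} gives a guarantee of the same form as that of \cite{JR}, in every dimension and at every fixed density $D>2$. It is almost linear in the noise on $|\G f|$.

Theorems \ref{thm:white} and \ref{thm:lower} answer both questions for white signals and independent Gaussian noise. The critical density is $2$. For $d\ge2$, signals of arbitrary size can be recovered at a fixed signal-to-noise ratio, in linear time. For $d=1$ this is impossible, and the critical noise level for a region of side $L$ is $(\log L)^{-1/2+o(1)}$.

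The results have limits. Theorem \ref{thm:every} holds with high probability for each fixed signal, whereas the bound in \cite{JR} is deterministic. Our running time is linear or polynomial in the size of the signal, but it depends on $1/\sigma$ polynomially for $d=1$ and quasi-polynomially for $d\ge2$. The constants are far too large for practical use.

\subsection{Main ideas}
\subsubsection*{Local recovery}
To reach accuracy $e^{-t}$ near one point, we solve a nonconvex problem with $O(t^d)$ unknowns. The main task is to show that all its solutions are correct. As in \cite{DGLT}, we combine a Remez inequality with Warren's bound on sign patterns. Applied on a whole ball, these tools lose large constant factors in the density.

We apply them on a region adapted to the competing solution, namely a superlevel set of its local distance to the true signal. Outside this region the competitor is described by a bounded number of phases. By the pigeonhole principle, the level can be chosen so that the boundary of the region is negligible. This leaves two real parameters per unit volume, and a double sampling argument with many copies keeps this constant.

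\subsubsection*{Synchronization}
Each local solution has its own unknown phase. For an arbitrary signal we align these phases with an eigenvector, in the manner of \cite{DJ,IPSV}. For a white signal the local errors are symmetric, so they can be averaged.

Phase synchronization on $\Z^m$ with independent noise is possible for $m\ge3$ and impossible for $m=2$, by Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS}; see also \cite{GS}. Multiscale schemes for signs appear in \cite{AMMSS,EA}. Our errors are dependent, and we need their exact order for $m=2$. We therefore construct a multiscale scheme that is linear with high probability and corrects isolated gross errors. The matching lower bound is an argument of Mermin--Wagner type \cite{MW}.

\subsection{Outline}
Section \ref{sec:results} states the algorithm and the results, and Section \ref{sec:prelim} collects known facts. Local recovery is proved in Section \ref{sec:local} and synchronization in Section \ref{sec:sync}. Sections \ref{sec:white} and \ref{sec:lower} prove Theorems \ref{thm:white} and \ref{thm:lower}.

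\section{Algorithm and Results}\label{sec:results}

\subsection{The reconstruction scheme}
Put $m=2d$ and identify $(x,\omega)\in\R^m$ with $z=x-i\omega\in\C^d$. We work with
\[
F(z)=e^{\pi i x\cdot\omega}\,\G f(x,\omega).
\]
It belongs to the space $\F$ of functions $F$ for which $F(z)e^{\pi|z|^2/2}$ is entire. The map $f\mapsto F$ is unitary from $L^2(\R^d)$ onto $\F^2=\F\cap L^2(\C^d)$. It sends the Hermite functions to the orthonormal basis
\[
\ee_k(z)=(\pi^{|k|}/k!)^{1/2}z^ke^{-\pi|z|^2/2},\qquad k\in\N_0^d .
\]
Let $\mathcal P_n$ be the span of the $\ee_k$ with $|k|\le n$. Time-frequency shifts act on $\F$ by $T_aF(z)=e^{i\pi\operatorname{Im}(z\cdot\bar a)}F(z-a)$. For $Q\subseteq\C^d$ we write
\[
\dist_Q(F,G)=\min_{\theta\in\R}\,\sup_Q|G-e^{i\theta}F|.
\]

\begin{definition}[Jittered lattice]
Let $D>0$, $s=D^{-1/m}$ and $0<\kappa\le1$. A \emph{jittered lattice of density $D$} is a set $\Omega=\{\nu+u_\nu:\nu\in s\Z^m\}$, or a fixed translate of it, where the $u_\nu$ are independent and uniform on $[-\kappa s/2,\kappa s/2]^m$.
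\end{definition}

The jitter $\kappa$ is fixed and may be arbitrarily small. For $\kappa<1$ the set $\Omega$ is uniformly discrete. The data are $\Omega$ and numbers $y_\lambda\approx|F(\lambda)|$, $\lambda\in\Omega$. Constants $c,C>0$ may depend on $d,D,\kappa$ and on the parameters fixed in the statement at hand. They never depend on the signal, its size, or the noise level.

Assume $D>2$ and define
\[
q=\Big(\frac{D+2}{2D}\Big)^{1/m},\qquad A=\frac6{\log(1/q)},\qquad R=\sqrt{4+A},\qquad \ww(z)=e^{-\frac\pi2(q^{-2}-1)|z|^2}.
\]
Note that $q<1$ and $Dq^m>2$.

\begin{definition}[Local problem]
The \emph{local problem} at $p\in\C^d$ with precision $t$ is to find $P\in\mathcal P_{At}$ with $\|P\|_2\le e^t$ and
\begin{equation}\label{eq:LP}
\Big|\,\big|P\big(\tfrac{\lambda-p}q\big)\big|-\ww(\lambda-p)\,y_\lambda\Big|\le2e^{-t}\qquad\text{for all }\lambda\in\Omega\text{ with }|\lambda-p|\le R\sqrt t .
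\end{equation}
The \emph{local estimate} is $G_p=T_p[P(\cdot/q)/\ww]$. If there is no solution, we put $G_p=0$.
\end{definition}

The scheme has two steps.
\begin{itemize}
\item[] \underline{Step 1.} Compute $G_p$ at every point $p$ of a grid.
\item[] \underline{Step 2.} Align the phases of the $G_p$. For an arbitrary signal use the eigenvector of Section \ref{sec:coeff}. For a white signal use the multiscale scheme of Section \ref{sec:sync}.
\end{itemize}

\begin{remark}[Cost of the local problem]\label{rem:cost}
We count arithmetic operations, comparisons and evaluations of elementary functions on real numbers. The local problem consists of $O(t^d)$ quadratic inequalities in $O(t^d)$ real unknowns. With slack variables and a sum of squares, it becomes one quartic equation in $O(t^d)$ unknowns. Solvability of a quartic equation in $k$ real unknowns can be decided in $e^{O(k)}$ operations \cite{Ren}. Bisection in each coordinate then finds a solution, to accuracy $e^{-3t}$, in $e^{Ct^d}$ operations. This rounding error is absorbed by the bounds below, and we ignore it.
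\end{remark}

\subsection{Reconstruction near a point}
The following theorem is the basis of both upper bounds. Its only assumption on $F$ is a mild growth condition.

\begin{theorem}\label{thm:local}
Let $D>2$, $\delta\in(0,1)$ and $K\ge1$. There are $c,t_0>0$ with the following property. Let $t\ge t_0$, $p\in\C^d$, and let $F\in\F$ satisfy
\begin{equation}\label{eq:tame}
\int_{\C^d}|F(p+\sqrt q\,z)|^2e^{-\pi(1-q)|z|^2}\,dz\le e^{2t}.
\end{equation}
Then, with probability at least $1-e^{-Kt^d}$ over $\Omega$, the following holds for all data with $\big|y_\lambda-|F(\lambda)|\big|\le e^{-t}$ for $|\lambda-p|\le R\sqrt t$. The local problem at $p$ has a solution, and every solution satisfies
\begin{equation}\label{eq:local}
\dist_{B(p,c\sqrt t)}(F,G_p)\le e^{-(1-\delta)t}.
\end{equation}
\end{theorem}

Some jitter is necessary here, because of the counterexamples on lattices \cite{AW}.

\subsection{Reconstruction of Gabor coefficients}\label{sec:coeff}
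Let $\Lambda\subseteq2^{-1/2}\Z^m$ have $N\ge2$ points, let $r>0$, and put $v=F|_\Lambda$. Write $u\sim u'$ if $u,u'\in\Lambda$ and $0<|u-u'|\le r$. Following \cite{JR}, the Laplacian of the \emph{signal associated graph} is the matrix
\[
\mathcal L_{uu}=\sum_{u'\sim u}|v_{u'}|^2,\qquad \mathcal L_{uu'}=-|v_u||v_{u'}|\ \ (u\sim u'),\qquad \mathcal L_{uu'}=0\ \text{ otherwise}.
\]
Its second smallest eigenvalue $\lambda_2$ is the \emph{spectral gap}.

Given a noise level $\sigma$, compute $G_u$ for all $u\in\Lambda$ with $t=\log(1/\sigma)$. Orient each edge $(u,u')$ arbitrarily and define a matrix $\widetilde{\mathsf M}$ by
\[
(\widetilde{\mathsf M}g)_{(u,u')}=G_u(u')\,g_u-G_u(u)\,g_{u'},\qquad g\in\C^\Lambda .
\]
Let $g$ be a unit vector that minimizes $\|\widetilde{\mathsf M}g\|$ up to an additive error $\sigma$. The output is $\hat v=(\sum_u|G_u(u)|^2)^{1/2}g$.

\begin{theorem}\label{thm:every}
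Let $D>2$, $\delta\in(0,1)$, $K\ge1$ and $r>0$. There is $\sigma_0>0$ such that the following holds for $\sigma\le\sigma_0$, every $\Lambda$, and every signal with $\|\G f\|_\infty\le1$ and $\lambda_2>0$. With probability at least $1-N\exp(-K\log^d(1/\sigma))$ over $\Omega$, all data with $\sup_\lambda\big|y_\lambda-|F(\lambda)|\big|\le\sigma$ lead to
\[
\min_{\theta\in\R}\|\hat v-e^{i\theta}v\|\le\sigma^{1-\delta}\,\frac{\|v\|}{\sqrt{\lambda_2}} .
\]
Only samples within distance $R\sqrt{\log(1/\sigma)}$ of $\Lambda$ are used. The cost is $N\exp(C\log^d(1/\sigma))$ operations and one eigenvector computation of size $N$.
\end{theorem}

For $d=1$ the failure probability is $N\sigma^K$ and the cost is polynomial in $N$ and $1/\sigma$. An error $\eps$ in $|\G f|^2$ corresponds to $\sigma\le\sqrt\eps$. So the rate $\eps^{1/4}$ of \cite{JR} becomes $\eps^{1/2-o(1)}$, and the density $\log(1/\eps)$ becomes any constant above $2$. The signal is obtained from $\hat v$ with the dual window, as in \cite[Section 2.3]{JR}. We deduce the theorem from Theorem \ref{thm:local} at once.

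\begin{proof}
The integral in \eqref{eq:tame} is at most $(1-q)^{-d}$. Apply Theorem \ref{thm:local} with $\delta/2$ at each $u\in\Lambda$, and put $\eps=\sigma^{1-\delta/2}$. With the stated probability there are $\theta_u$ such that $|G_u-e^{i\theta_u}F|\le\eps$ on $B(u,r)$.

Let $(\mathsf Mg)_{(u,u')}=v_{u'}g_u-v_ug_{u'}$. Then $\mathsf Mv=0$, and $\mathsf M^*\mathsf M$ is conjugate to $\mathcal L$ by a diagonal unitary matrix. The degrees of the graph are bounded, so $\|\widetilde{\mathsf M}-U\mathsf M\|\le C\eps$ for a diagonal unitary $U$. Testing with $v/\|v\|$ gives $\|\widetilde{\mathsf M}g\|\le C\eps$, and hence $\|\mathsf Mg\|\le C\eps$. The component of $g$ orthogonal to $v$ therefore has norm at most $C\eps/\sqrt{\lambda_2}$, and
\[
\min_\theta\big\|\,\|v\|g-e^{i\theta}v\big\|\le C\eps\|v\|/\sqrt{\lambda_2}.
\]
Finally $\big|\|\hat v\|-\|v\|\big|\le\eps\sqrt N\le C\eps\|v\|/\sqrt{\lambda_2}$, because $(N-1)\lambda_2\le\tr\mathcal L\le C\|v\|^2$. For small $\sigma$ we have $C\eps\le\sigma^{1-\delta}$.
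\end{proof}

\subsection{Reconstruction at a fixed noise level}
Now let the signal be complex white noise on $\R^d$. This means $F=\sum_k\zeta_k\ee_k$ with independent standard complex Gaussians $\zeta_k$, so that $\E|F(z)|^2=1$. The data are
\begin{equation}\label{eq:model}
y_\lambda=|F(\lambda)|+\sigma\xi_\lambda,\qquad\lambda\in\Omega,
\end{equation}
where the $\xi_\lambda$ are independent standard real Gaussians, and $F,\Omega,\xi$ are independent. With $Q_L=[-L/2,L/2]^m$, the risk of an estimator $\hat F$ is
\[
\mathcal R_L(\hat F)=\E\,\min_{\theta\in\R}\frac1{L^m}\int_{Q_L}|\hat F-e^{i\theta}F|^2 .
\]
One phase $\theta$ has to serve for the whole cube. Applying the adjoint of $f\mapsto F$ to $\hat F1_{Q_L}$ gives an estimate of the time-frequency localization of $f$ to $Q_L$, with no larger error. Put
\[
g(L)=\log L\quad\text{if }d=1,\qquad\qquad g(L)=1\quad\text{if }d\ge2 .
\]

\begin{theorem}\label{thm:white}
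Let $D>2$ and $\delta\in(0,1)$. There is $\sigma_0>0$ such that for all $\sigma\le\sigma_0$ and $L\ge2$ a randomized algorithm computes $\hat F$ with
\[
\mathcal R_L(\hat F)\le\sigma^{2-\delta}g(L).
\]
It uses only samples within distance $C\sqrt{\log(1/\sigma)}$ of $Q_L$, and at most $L^m\exp(C\log^d(1/\sigma))$ operations.
\end{theorem}

\begin{theorem}\label{thm:lower}
The following bounds hold for all estimators, whatever their running time.
\begin{enumerate}
\item[(i)] Let $D>0$. For $L\ge L_0$ and $\sigma>0$ we have $\mathcal R_L(\hat F)\ge c\min\{1,\sigma^2g(L)\}$, even if all samples on $\Omega$ are used.
\item[(ii)] Let $0<D<D'<2$. Suppose that $\hat F$ uses at most $DL^m$ samples \eqref{eq:model}, at arbitrary positions independent of $F$ and $\xi$. Then $\mathcal R_L(\hat F)\ge\sigma^{D'}$ for $L\ge L_0$ and $\sigma\le\sigma_0$.
\end{enumerate}
\end{theorem}

\begin{remark}[The two thresholds]
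As $L\to\infty$, the algorithm of Theorem \ref{thm:white} uses $(D+o(1))L^m$ samples. Part (ii), with $L=\log(1/\sigma)$, shows that Theorem \ref{thm:white} is false for $D<2$ in every dimension. We leave the case $D=2$ open.

For $d\ge2$ the risk is $\sigma^{2+o(1)}$ uniformly in $L\ge L_0$. For $d=1$ it stays bounded below if $\sigma\ge(\log L)^{-1/2}$. If $\sigma=(\log L)^{-\beta}$ with $\beta>1/2$, it tends to zero, and the algorithm needs $L^2(\log L)^C$ operations.
\end{remark}

\section{Terminology and Prerequisites}\label{sec:prelim}

\subsection{Time-frequency analysis}
We refer to \cite{Gro} for background. Let $N_z$ be a Poisson variable with mean $\pi|z|^2$. Then
\begin{equation}\label{eq:poisson}
\sum_{|k|=n}|\ee_k(z)|^2=\Pp(N_z=n).
\end{equation}
Hence $\|F\|_\infty\le\|F\|_2$ on $\F^2$. Since $\Pp(N_z\le n)\le2^ne^{-\pi|z|^2/2}$, we also have
\begin{equation}\label{eq:decay}
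P\in\mathcal P_{At},\quad\|P\|_2\le e^t,\quad|z|\ge R\sqrt t\quad\Longrightarrow\quad|P(z)|\le e^{-t}
\end{equation}
whenever $R^2=4+A$. If $\Omega$ has a bounded number of points in each unit cube, then $\sum_{\lambda\in\Omega}|F(\lambda)|^2\le C\|F\|_2^2$ on $\F^2$.

For $\alpha<1$ the Gaussian generates a Gabor frame over $\alpha\Z^m$ (\cite{Lyu,SW} and tensor products), and the dual window is a Schwartz function \cite{Jan}. Thus there are functions $\psi_\nu$ such that
\begin{equation}\label{eq:frame}
G=\sum_{\nu\in\alpha\Z^m}G(\nu)\psi_\nu\quad(G\in\F^2),\qquad C_\psi:=\sup_z\sum_\nu|\psi_\nu(z)|<\infty .
\end{equation}

The law of the white signal $F$ is invariant under all $T_a$ and under $F\mapsto F(-\,\cdot)$. It can be written as $F(z)=\int\mathcal K(z,w)\,W(dw)$. Here $W$ is complex white noise on $\C^d$ and $\mathcal K$ is the reproducing kernel of $\F^2$, which satisfies $|\mathcal K(z,w)|=e^{-\pi|z-w|^2/2}$.

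\subsection{Polynomials}
Let $h$ be a real polynomial of degree at most $n$ on $\R^m$, and let $Q$ be a cube of side $\rho$ centered at $0$. Bernstein's growth estimate, applied in each variable, gives
\begin{equation}\label{eq:bernstein}
|h(u)|\le5^{mn}\sup_Q|h|\qquad\text{for }u\in\C^m\text{ with }\max_j|u_j|\le\rho .
\end{equation}
The Remez inequality of Brudnyi and Ganzburg \cite{BG} gives
\begin{equation}\label{eq:remez}
\sup_Q|h|\le(4m/\mu)^n\sup_E|h|\qquad\text{for }E\subseteq Q\text{ with }|E|\ge\mu|Q| .
\end{equation}
We also use Warren's theorem \cite{War}, in the version that allows zeros \cite{GJ}. A family of $S\ge k$ real polynomials of degree at most $n$ on $\R^k$ takes at most $(8enS/k)^k$ sign vectors in $\{-,0,+\}^S$.

\section{Local recovery above the critical density}\label{sec:local}

\subsection{Two lemmas}
On cubes much smaller than $\sqrt t$, the moduli on a small subset control the distance, with almost no loss in the exponent.

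\begin{lemma}\label{lem:remez}
For $\eta,\mu\in(0,1)$ there is $\gamma=\gamma(\eta,\mu)\in(0,1)$ such that the following holds for large $t$. Let $F,G\in\F$ be bounded by $e^t$. Let $Q$ be a cube of side at most $\gamma\sqrt t$, and let $E\subseteq Q$ satisfy $|E|\ge\mu|Q|$. Then
\[
\dist_Q(F,G)\le e^{\eta t}\Big(\sup_E\big||F|-|G|\big|+e^{-2t}\Big).
\]
\end{lemma}

\begin{proof}
After applying some $T_a$, we may assume that $Q$ is closed and centered at $0$. The entire functions $Fe^{\pi|z|^2/2}$ and $Ge^{\pi|z|^2/2}$ are bounded by $e^{3t}$ for $|z|\le\sqrt t$. If $\gamma\le1/m$, then $|z|\le\frac12\sqrt{\gamma t}$ on $Q$. By Cauchy's estimate on complex lines, their Taylor polynomials $p_1,p_2$ of degree $n=\lceil12t/\log(1/\gamma)\rceil$ approximate them on $Q$ within $e^{3t}\gamma^{n/2}\le e^{-3t}$.

Put $H(z,w)=p_2(z)\overline{p_2(w)}-p_1(z)\overline{p_1(w)}$ and $h(z)=H(z,z)$. Then $h$ is a real polynomial of degree at most $2n$ in $(\operatorname{Re}z,\operatorname{Im}z)$. Its value at the complex point $(\frac{z+\bar w}2,\frac{z-\bar w}{2i})$ is $H(z,w)$. Let $S=\max_Q\max\{|p_1|,|p_2|\}$, which we may assume to be positive. By \eqref{eq:bernstein} and \eqref{eq:remez},
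\[
\|H\|:=\sup_{Q\times Q}|H|\le(C/\mu)^{2n}\sup_E|h|\le2S\,(C/\mu)^{2n}\sup_E\big||p_1|-|p_2|\big|,\qquad C=4m5^m .
\]
By symmetry, assume $S=|p_1(w)|$ for some $w\in Q$. Multiply $p_1,p_2$ by unimodular constants so that $p_1(w)=S$ and $p_2(w)=S'\in[0,S]$. This does not change $H$. Then $S(S-S')\le|H(w,w)|$, and for $z\in Q$
\[
S|p_2(z)-p_1(z)|\le|H(z,w)|+(S-S')|p_2(z)|\le2\|H\| .
\]
Therefore $\dist_Q(p_1,p_2)\le4(C/\mu)^{2n}\sup_E\big||p_1|-|p_2|\big|$.

On $Q$ the factor $e^{\pi|z|^2/2}$ lies between $1$ and $e^{m\gamma^2t}$. The lemma follows if $\gamma$ is so small that $25\log(C/\mu)/\log(1/\gamma)+m\gamma^2\le\eta$.
\end{proof}

The next lemma is the double sampling argument of Vapnik and Chervonenkis \cite{VC}, with $b$ copies instead of two. It is effective as soon as the number of points exceeds the number of real parameters by a fixed proportion.

\begin{lemma}\label{lem:ghost}
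Let $X_1,\dots,X_M$ be independent random points of $\C^d$. Let $V$ be a space of continuous complex functions of real dimension $k\le M$. Let $a\ge0$ be a continuous function, let $\tau>0$, and let $b\ge3$ be an integer. Let $\mathcal Z$ be a countable family of sets of the form
\[
Z_v=\big\{z:\big||v(z)|-a(z)\big|\le\tau\big\},\qquad v\in V,
\]
each of which satisfies $\sum_i\Pp(X_i\in Z_v)\le M/b$. Then
\[
\Pp\big(\text{some }Z\in\mathcal Z\text{ contains all the }X_i\big)\le1500^M\,b^{\,k-M}.
\]
\end{lemma}

\begin{proof}
Form an array whose $i$th row consists of $b$ independent copies of $X_i$. Realize $X_i$ by selecting one entry of row $i$ uniformly at random. Condition on the selected entries, and suppose that $Z\in\mathcal Z$ contains them. The expected number of other entries in $Z$ is at most $M$. So with conditional probability at least $1/2$, the set $Z$ contains at most $3M$ entries in total. The probability in the lemma is thus at most twice the probability that some $Z$ contains all selected entries and at most $3M$ entries in total.

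Now condition on the array. Whether an entry lies in $Z_v$ is decided by two quadratic inequalities in $v$. By Warren's theorem, the sets $Z_v$ cut out at most $(32ebM/k)^k\le(32e^2)^Mb^k$ subsets of the array. Consider a subset with $n_i$ entries in row $i$ and $\sum n_i\le3M$. It contains the selection with probability $\prod_i(n_i/b)\le(3/b)^M$. Finally $2(96e^2)^M\le1500^M$.
\end{proof}

\subsection{Counting on superlevel sets}

\begin{proposition}\label{prop:core}
Let $\Omega$ be a jittered lattice of density $D>2$, and let $A>0$, $K\ge1$, $\delta\in(0,1)$. There is $c>0$ such that the following holds for large $t$ and each $F\in\mathcal P_{At}$ with $\|F\|_2\le e^t$. With probability at least $1-e^{-Kt^d}$, every $G\in\mathcal P_{At}$ with
\begin{equation}\label{eq:comp}
\|G\|_2\le e^t,\qquad\sup_\Omega\big||G|-|F|\big|\le4e^{-t}
\end{equation}
satisfies $\dist_{Q^0}(F,G)\le e^{-(1-\delta)t}$, where $Q^0$ is the cube of side $c\sqrt t$ centered at $0$.
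\end{proposition}

\begin{proof}
\emph{a) Parameters.} Define $\eps>0$ by $2(1+\eps)^4=D$. Let $\Gamma=\alpha\Z^m$ with $\alpha^{-m}=1+\eps$, so that \eqref{eq:frame} holds. Put $R=\sqrt{4+A}$ and $c=\gamma(\delta/4,1/2)$. Choose integers $J\ge1$ and $b\ge3$ with
\[
(1+\eps)^J>2(4R/c)^m,\qquad1500\,b^{-\eps/(1+\eps)}\le e^{-(K+1)/c^m}.
\]
Finally put $\eta=\delta/(6J)$, $\mu=\kappa^m/b$ and $\gamma=\gamma(\eta,\mu)$. None of these depends on $t$.

Tile $\R^m$ by half-open cubes of a common side $\rho\in[\frac12\gamma\sqrt t,\gamma\sqrt t]$, called \emph{cells}. We choose each cell to be a union of cubes of side $s$ centered at points of the unperturbed lattice. It then contains exactly $D\rho^m$ points of $\Omega$.

Let $\mathcal Q$ be the set of cells that meet $[-R\sqrt t,R\sqrt t]^m$. Their total volume is at most $(4R)^mt^d$, so $\#\mathcal Q$ is bounded independently of $t$. For large $t$, each cell contains at most $(1+\eps)^2\rho^m-\#\mathcal Q$ points of $\Gamma$.

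\smallskip
\emph{b) Choice of a level.} Suppose that $G$ satisfies \eqref{eq:comp} but $\dist_{Q^0}(F,G)>e^{-(1-\delta)t}$. For $0\le j\le J$ let
\[
\tau_j=e^{-(1-\delta/2)t-3j\eta t},\qquad\mathcal E_j=\{Q\in\mathcal Q:\dist_Q(F,G)\ge\tau_j\}.
\]
Then $\tau_J=e^{-t}$, and the sets $\mathcal E_j$ increase with $j$. Apply Lemma \ref{lem:remez} on $Q^0$ with parameters $(\delta/4,1/2)$. It shows that $\big||G|-|F|\big|\ge\tau_0$ on at least half of $Q^0$. Every cell that meets this part of $Q^0$ belongs to $\mathcal E_0$, so $\rho^m\#\mathcal E_0\ge c^mt^d/2$. By the choice of $J$, there is $j<J$ such that $\mathcal E=\mathcal E_j$ and $\mathcal E'=\mathcal E_{j+1}$ satisfy
\begin{equation}\label{eq:triple}
\rho^m\#\mathcal E\ge c^mt^d/2,\qquad\#\mathcal E'\le(1+\eps)\#\mathcal E .
\end{equation}

\smallskip
\emph{c) Few parameters describe $G$.} Let $V$ be the complex span of the functions
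\[
\psi_\nu\quad(\nu\in\Gamma\cap Q,\ Q\in\mathcal E')\qquad\text{and}\qquad F_Q=\sum_{\nu\in\Gamma\cap Q}F(\nu)\psi_\nu\quad(Q\in\mathcal Q\setminus\mathcal E').
\]
This space depends only on $F$ and $\mathcal E'$. The cells of $\mathcal E$ contain $M=D\rho^m\#\mathcal E\ge c^mt^d$ sample points. By \eqref{eq:triple}, the real dimension of $V$ is
\begin{equation}\label{eq:count}
k\le2(1+\eps)^3\rho^m\#\mathcal E=M/(1+\eps).
\end{equation}

We now modify the coefficients in the expansion \eqref{eq:frame} of $G$. In the cells of $\mathcal E'$ we keep $G(\nu)$. In a cell $Q\in\mathcal Q\setminus\mathcal E'$ we replace $G(\nu)$ by $e^{i\theta_Q}F(\nu)$, where $\theta_Q$ attains $\dist_Q(F,G)$. Elsewhere we replace it by $0$. By the definition of $\mathcal E'$ and by \eqref{eq:decay}, no coefficient changes by more than $\tau_{j+1}$. The result lies in $V$. Perturbing it slightly, we find $v\in V$ with rational coordinates in the generators above and
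\[
\|G-v\|_\infty\le(C_\psi+1)\tau_{j+1}.
\]

Define $Z_v$ as in Lemma \ref{lem:ghost}, with $a=|F|$ and $\tau=(C_\psi+5)\tau_{j+1}$. By \eqref{eq:comp}, $Z_v$ contains $\Omega$. On $Z_v$ we have $\big||G|-|F|\big|\le(2C_\psi+6)\tau_{j+1}$. If a cell $Q$ satisfies $|Z_v\cap Q|\ge\mu|Q|$, then Lemma \ref{lem:remez} gives
\[
\dist_Q(F,G)\le e^{\eta t}\big((2C_\psi+6)\tau_{j+1}+e^{-2t}\big)<\tau_j
\]
for large $t$. Consequently
\begin{equation}\label{eq:thin}
|Z_v\cap Q|<\mu|Q|\qquad\text{for all }Q\in\mathcal E .
\end{equation}

\smallskip
\emph{d) Probability.} Fix a triple $(j,\mathcal E,\mathcal E')$ that obeys \eqref{eq:triple}. Let $\mathcal Z$ consist of all $Z_v$ with rational $v\in V$ that satisfy \eqref{eq:thin}. This family does not depend on $\Omega$. The $M$ sample points $X_i$ in the cells of $\mathcal E$ have essentially disjoint supports and densities at most $D\kappa^{-m}$. Hence $\sum_i\Pp(X_i\in Z)\le\mu\kappa^{-m}M=M/b$ for $Z\in\mathcal Z$.

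By Lemma \ref{lem:ghost} and \eqref{eq:count}, the probability that some $Z\in\mathcal Z$ contains $\Omega$ is at most
\[
\big(1500\,b^{-\eps/(1+\eps)}\big)^M\le e^{-(K+1)t^d}.
\]
Steps b) and c) show that a counterexample $G$ forces this event for some triple. The number of triples is bounded independently of $t$, so a union bound finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Replacing $F$ by $T_{-p}F$ and $\Omega$ by $\Omega-p$, we may assume $p=0$. Write $F=\sum c_k\ee_k$. The integral in \eqref{eq:tame} equals $\sum q^{|k|}|c_k|^2$. The function $F^\flat=\sum q^{|k|}c_k\ee_k$ satisfies $F^\flat(z/q)=\ww(z)F(z)$. Let $P_0$ be its orthogonal projection onto $\mathcal P_{At}$. Then
\[
\|P_0\|_2\le e^t,\qquad\|F^\flat-P_0\|_\infty\le q^{At/2}e^t=e^{-2t}.
\]
So $P_0$ solves the local problem, and $P_0$ does not depend on $\Omega$.

Let $P$ be any solution. By \eqref{eq:LP} and \eqref{eq:decay}, we have $\big||P|-|P_0|\big|\le4e^{-t}$ on all of $q^{-1}\Omega$. This set is a jittered lattice of density $Dq^m>2$. Proposition \ref{prop:core}, applied with $\delta/2$, gives $\dist_{Q^0}(P_0,P)\le e^{-(1-\delta/2)t}$ with the required probability.

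Take $c$ so small that $z/q\in Q^0$ and $\ww(z)\ge e^{-\delta t/3}$ for $|z|\le c\sqrt t$. Dividing by $\ww$ yields \eqref{eq:local}.\qed

\section{Synchronizing the local phases}\label{sec:sync}

Let $\T=\R/2\pi\Z$. For $\alpha\in\T$, let $|\alpha|$ be the distance to $0$, and let $[\alpha]\in[-\pi,\pi]$ be the representative of $\alpha$. If $\alpha=\pi$, a fair coin decides its sign. An \emph{edge field} $u$ on $\Z^m$ assigns values $u_{xy}=-u_{yx}$ to the ordered pairs of neighbors. Distances on $\Z^m$ refer to the maximum norm.

\begin{proposition}\label{prop:sync}
Let $m\ge2$, $r_0\ge1$ and $\eps\in(0,1)$. Suppose that we observe the $\T$-valued edge field $w_{xy}=\theta_y-\theta_x+\eta_{xy}$. The phases $\theta_x$ are arbitrary and may depend on $\eta$. Assume the following.
\begin{enumerate}
\item[(S1)] For each $a\in\Z^m$, the field $(\eta_{a-x,a-y})$ has the same law as $(\eta_{xy})$.
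\item[(S2)] $\E|\eta_{xy}|^2\le\eps^2$.
\item[(S3)] For each $r\ge r_0$, the field $\eta$ can be coupled with a field $\eta^{(r)}$ such that $\Pp(\eta^{(r)}_{xy}\ne\eta_{xy})\le\eps^6e^{-r}$, and the restrictions of $\eta^{(r)}$ to sets at mutual distance greater than $r$ are independent.
\end{enumerate}
Let $I\subseteq\Z^m$ be a cube with $n^m$ vertices. Put $g=\log(2n)$ if $m=2$ and $g=1$ if $m\ge3$. Then a randomized algorithm computes $\hat\theta$ from $w|_I$ in $Cn^m$ operations, with
\[
\E\min_{\alpha\in\T}\ \mean_{x\in I}|\hat\theta_x-\theta_x-\alpha|^2\le C\eps^2g .
\]
The constant $C$ depends only on $m$ and $r_0$.
\end{proposition}

\subsection{One coarsening step}
All ties below are broken by independent uniform choices. Given $\alpha_1,\dots,\alpha_k\in\T$, pick an entry $\alpha_*$ that minimizes $\sum_l|\alpha_l-\alpha_*|$, and put
\[
\Av_l\alpha_l=\alpha_*+\mean_l\,[\alpha_l-\alpha_*].
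\]
This average commutes with translations of $\T$, and with negation in law. If $\alpha_l=\alpha+u_l$ with real numbers $|u_l|<\pi/2$, it equals $\alpha+\mean u_l$. Moreover, for every $\alpha\in\T$,
\begin{equation}\label{eq:robust}
\big|\Av_l\alpha_l-\alpha\big|\le5\mean_l|\alpha_l-\alpha| .
\end{equation}
Indeed, let $u=\mean|\alpha_l-\alpha|$. Some entry lies within $u$ of $\alpha$. Hence $\mean|\alpha_l-\alpha_*|\le2u$, and then $|\alpha_*-\alpha|\le3u$.

For an edge field $u$, let $u(x,x')$ be the sum of $u$ along the path from $x$ to $x'$ that adjusts the coordinates in the order $1,\dots,m$. Let $B$ be a large odd integer. For $X\in\Z^m$, let $I_X$ be the cube with $B^m$ vertices centered at $BX$. Choose $p_X\in I_X$ to minimize
\begin{equation}\label{eq:cost}
\mean_{x,x'\in I_X}\big|w(p,x)+w(x,x')-w(p,x')\big|
\end{equation}
over $p\in I_X$, and put $\phi_x=w(p_X,x)$ for $x\in I_X$. For a neighbor $Y$ of $X$, write $x^+=x+B(Y-X)$. The step outputs new edge data and offsets,
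\[
w'_{XY}=\Av_{x\in I_X}\big(\phi_x+w(x,x^+)-\phi_{x^+}\big),\qquad o_x=\Av_{x'\in I_X}\big(\phi_{x'}+w(x',x)\big).
\]
The first formula is evaluated for one orientation of each edge, and $w'_{YX}=-w'_{XY}$.

For the analysis, note that \eqref{eq:cost} does not change if $w$ is replaced by $\eta$. Define
\[
\theta'_X=\theta_{p_X}-\Av_{x\in I_X}\eta(p_X,x),\qquad\psi_x=\eta(p_X,x)-\Av_{x'\in I_X}\eta(p_X,x'),
\]
using the same value of the average in both formulas. Then $\phi_x=\theta_x-\theta'_X+\psi_x$. It follows that
\begin{equation}\label{eq:step}
w'_{XY}=\theta'_Y-\theta'_X+\eta'_{XY},\qquad o_x=\theta_x-\theta'_X+\chi_x,
\end{equation}
where
\[
\eta'_{XY}=\Av_{x\in I_X}\big(\psi_x+\eta(x,x^+)-\psi_{x^+}\big),\qquad\chi_x=\Av_{x'\in I_X}\big(\psi_{x'}+\eta(x',x)\big).
\]
So $\eta'_{XY}$ depends only on $\eta$ in $I_X\cup I_Y$ and on local tie-breaking. Point reflections map our cubes to cubes and our paths to paths. Hence $\eta'$ inherits (S1).

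For real edge fields $u$, the linear counterparts of $\eta'$ and $\chi$ are
\[
(\mathcal Au)_{XY}=\mean_{x\in I_X}u(x,x^+),\qquad(\mathcal Du)_x=\mean_{x'\in I_X}u(x',x).
\]
Put $h=\lceil r_0\rceil+3$, $h'=2h+2$ and $a=1/(10mh')$. Call an edge \emph{large} if $|\eta|>a/B^2$ on it. The pair $(X,Y)$ is \emph{good} if the large edges in $I_X\cup I_Y$ can be covered by two cubes with $h'$ vertices per side. It is \emph{very good} if, in addition, $|\eta|\le a$ throughout $I_X\cup I_Y$.

\begin{lemma}\label{lem:step}
Let $B$ be large enough in terms of $m$ and $r_0$. If $(X,Y)$ is good, then $|\eta'_{XY}|\le a$. If it is very good, then $[\eta'_{XY}]=(\mathcal A[\eta])_{XY}$ and $[\chi_x]=(\mathcal D[\eta])_x$ for $x\in I_X$.
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $B$. Suppose that the pair is good. The path between two uniformly random points of $I_X$ has at most $m$ straight segments. Each segment has a fixed coordinate that is uniform on $B$ values. So the path meets one of the two exceptional cubes with probability at most $2mh'/B$. If it does not, then $|\eta(x,x')|\le ma/B$. Hence
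\[
u:=\mean_{x,x'}|\eta(x,x')|\le C/B,\qquad\text{and likewise}\qquad\mean_x|\eta(x,x^+)|\le C/B .
\]
Some $p$ has $\mean_x|\eta(p,x)|\le u$, so the minimum of \eqref{eq:cost} is at most $3u$. Thus $\mean_{x,x'}|\eta(p_X,x)-\eta(p_X,x')|\le4u$. By \eqref{eq:robust}, the mean of $|\psi|$ over $I_X$ is at most $24u$. The same argument applies to $I_Y$. A second use of \eqref{eq:robust} gives $|\eta'_{XY}|\le C/B\le a$.

If the pair is very good, the sum of $[\eta]$ along each of our paths has modulus at most $ma/B+2mh'a\le3/10$. So $\psi$ is represented by real numbers of modulus at most $3/5$, with mean zero on each cube. All terms averaged in $\eta'$ and $\chi$ then have modulus at most $3/2<\pi/2$. The averages are therefore ordinary means, and $\psi$ drops out.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sync}}
Fix $B$ as in Lemma \ref{lem:step}; constants may now depend on it. We may assume that $\eps^2g$ is smaller than a constant of our choice, since otherwise the claim is trivial.

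\smallskip
\emph{a) The estimator.} First let $n=B^J$. Two point reflections compose to a translation, so by (S1) we may assume that $I$ is centered at $0$. Iterate the coarsening step $J$ times. Denote the objects at level $j$ by $\theta^j,\eta^j,o^j,\chi^j$, and the level-$j$ ancestor of $x\in I$ by $x_j$. Put $\hat\theta_x=\sum_{j<J}o^j_{x_j}$. This uses only $w|_I$ and takes $Cn^m$ operations. By \eqref{eq:step},
\begin{equation}\label{eq:total}
\hat\theta_x-\theta_x+\theta^J_0=\sum_{j<J}\chi^j_{x_j}.
\end{equation}
For the analysis we run the scheme on all of $\Z^m$. Define real edge fields
\[
u^j=[\eta^j],\qquad\rho^0=u^0,\qquad\rho^{j+1}=u^{j+1}-\mathcal Au^j,\qquad\text{so that}\quad u^j=\sum_{i\le j}\mathcal A^{j-i}\rho^i .
\]
They are uniformly bounded. The reflection in the midpoint of an edge reverses that edge. So (S1) at each level gives $\E u^j=0$, and hence $\E\rho^j=0$.

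\smallskip
\emph{b) Dependence.} Put $\beta=B^{-(m-2)/2}$ and $\eps_j=\eps\beta^j$. The values of $\eta^j,u^j,\rho^j$ on an edge depend only on $\eta$, and on the tie-breaking, in two adjacent cubes of side $B^j$. Consider two or three level-$j$ edges at mutual distance at least $k\ge h$. Use (S3) with $r=(k-1)B^j$. The variables on these edges then agree with independent ones, outside an event of probability
\begin{equation}\label{eq:mix}
CB^{jm}\eps^6e^{-(k-1)B^j}\le C\eps_j^6e^{-k/2}.
\end{equation}

Let $v_j$ be the maximum over edges of $\E|\eta^j|^2$. A pair that is not good contains three large edges at mutual distance at least $h$. By Chebyshev's inequality and \eqref{eq:mix}, this has probability at most $C(v_j^3+\eps_j^6)$ at level $j$. By Lemma \ref{lem:step}, the same quantity bounds $\Pp(|\eta^{j+1}|>a)$.

Let $\pi_j$ be the maximal probability that a pair of cubes at level $j$ is not very good. Put $s_0=\eps$ and $s_{j+1}^2=\pi_j+\eps_{j+1}^6$. By (S2) and the preceding paragraph,
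\begin{equation}\label{eq:s}
s_0,s_1\le C\eps,\qquad s_i^2\le C\big(v_{i-1}^3+v_{i-2}^3+\eps_i^6\big)\quad(i\ge2).
\end{equation}
Lemma \ref{lem:step} gives $\E(\rho^i)^2\le Cs_i^2$. We bound covariances of nearby edges by the Cauchy--Schwarz inequality, and all others by \eqref{eq:mix}. Schur's test then shows that, for finitely supported deterministic coefficients $\alpha$,
\begin{equation}\label{eq:schur}
\|\langle\alpha,\rho^i\rangle\|_{L^2}\le Cs_i\|\alpha\|_{\ell^2}.
\end{equation}

\smallskip
\emph{c) Induction over the levels.} The operator $\mathcal A^k$ is the operator $\mathcal A$ with $B^k$ in place of $B$. Each of its rows has at most $2B^{km}$ nonzero coefficients, of size at most $B^{-k(m-1)}$. So each row has $\ell^2$ norm at most $\sqrt2\,\beta^k$. By \eqref{eq:schur},
\[
\sqrt{v_j}\le C\sum_{i\le j}\beta^{j-i}s_i .
\]
Suppose that $j\le J$ and $v_i\le C_1\eps_i^2$ for all $i<j$, where $C_1\ge1$. Since $\sum_{i\le J}\beta^{2i}\le Cg$, we obtain from \eqref{eq:s}
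\[
\sqrt{v_j}\le\eps_j\big(C_2+C_2C_1^{3/2}\eps^2g\big),
\]
with $C_2\ge1$ independent of $C_1$. Take $C_1=4C_2^2$, and assume $\eps^2g\le C_1^{-3/2}$. Then $v_j\le C_1\eps_j^2$ for all $j\le J$ by induction, and
\begin{equation}\label{eq:sums}
\sum_{i\le J}s_i\le C\eps+C\eps^3g\le C\eps .
\end{equation}

\smallskip
\emph{d) The error.} By Lemma \ref{lem:step}, $[\chi^j_{x_j}]$ differs from $(\mathcal Du^j)_{x_j}$ by at most $Cs_{j+1}$ in $L^2$. By \eqref{eq:sums}, these differences contribute at most $C\eps$ to \eqref{eq:total}. The remaining part is
\[
\sum_{i<J}\ \sum_{k<J-i}(\mathcal D\mathcal A^k\rho^i)_{x_{i+k}}=\sum_{i<J}\Big\langle\sum_{k<J-i}\alpha_{ik},\,\rho^i\Big\rangle .
\]
Here $\alpha_{ik}$ has at most $CB^{km}$ nonzero entries, of size at most $CB^{-k(m-1)}$. For $k\le l$ we get $|\langle\alpha_{ik},\alpha_{il}\rangle|\le CB^{k-l(m-1)}$. Therefore
\[
\Big\|\sum_k\alpha_{ik}\Big\|_{\ell^2}^2\le C\sum_{l\le J}B^{-l(m-2)}\le Cg .
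\]
By \eqref{eq:schur} and \eqref{eq:sums}, the error \eqref{eq:total} has $L^2$ norm at most $C\eps\sqrt g$ for each $x$.

\smallskip
\emph{e) General $n$.} If $n<B$, put $\hat\theta_x=w(p,x)$ for a fixed $p\in I$. Otherwise let $B^J\le n<B^{J+1}$. Cover $I$ by a bounded number of subcubes of side $B^J$, any two of which are joined by a chain of subcubes with successive overlaps of at least one half. Run the algorithm on each subcube. Along a spanning tree of overlaps, rotate each vector $e^{i\hat\theta}$ to fit its predecessor on the overlap in the least squares sense. By the triangle inequality, the resulting root mean square error is at most a constant times the sum of the errors on the subcubes.\qed

\section{Proof of Theorem \ref{thm:white}}\label{sec:white}

It suffices to prove the bound $\sigma^{2-5\delta}g(L)$ for all small $\delta$. Translating the grid below if necessary, we assume that the unperturbed lattice is $s\Z^m$. Define $t$ by $\sigma t=e^{-t}$, and let $c$ be the constant of Theorem \ref{thm:local} for $K=2$. Choose $\ell\in s\N$ with $c\sqrt t/(2m)\le\ell\le c\sqrt t/m$. Put
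\[
\eps_1=e^{-(1-\delta)t},\qquad\eps=e^{-(1-2\delta)t}.
\]

\smallskip
\emph{a) Local estimates.} For $p\in\frac\ell2\Z^m$ we compute $G_p$ symmetrically. According to a fair coin, we apply a fixed deterministic solver either to the data $(\lambda-p,y_\lambda)$ or to the data $(p-\lambda,y_\lambda)$. In the second case we reflect its output. Either way we obtain a solution of the local problem, if there is one.

The integral in \eqref{eq:tame} has expectation $(1-q)^{-d}$. The noise in $B(p,R\sqrt t)$ exceeds $e^{-t}$ with probability at most $Ct^de^{-t^2/2}$. Applying Theorem \ref{thm:local} conditionally on $F$, we see that \eqref{eq:local} holds with probability at least $1-Ce^{-2t}$.

For neighbors $x,x'$ of the grid $\ell\Z^m$, with midpoint $p$, put
\[
w_{xx'}=\arg G_p(x')-\arg G_p(x).
\]
The argument of $0$ is chosen uniformly at random. For the analysis only, let $X_x=F(x)+\sigma\zeta'_x$ with independent standard complex Gaussians $\zeta'_x$, and put $\theta_x=\arg X_x$. Then $w_{xx'}=\theta_{x'}-\theta_x+\eta_{xx'}$ with
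\[
\eta_{xx'}=\arg\frac{G_p(x')}{X_{x'}}-\arg\frac{G_p(x)}{X_x}.
\]
We identify $\ell\Z^m$ with $\Z^m$ and verify the hypotheses of Proposition \ref{prop:sync}.

\smallskip
\emph{b) Symmetry.} Let $a\in\ell\Z^m$. Replace $F$ by $T_a[F(-\,\cdot)]$ and $\Omega$ by $a-\Omega$. Transport $\xi$ along with $\Omega$, transform $\zeta'$ in the same way as $F$, and transport and flip all coins. This preserves the joint law. Since $T_aT_{-p}$ is a unimodular multiple of $T_{a-p}$, each $G_p$ is transformed in the same way as $F$, up to a constant phase. All these phase factors cancel in $\eta$. This proves (S1).

\smallskip
\emph{c) Size.} Suppose that \eqref{eq:local} holds at $p$ with the phase $\vartheta_p$. If $x\in B(p,c\sqrt t)$ is a grid point and $|\zeta'_x|\le t$, then $|G_p(x)-e^{i\vartheta_p}X_x|\le2\eps_1$. Hence
\begin{equation}\label{eq:phase}
|\arg G_p(x)-\theta_x-\vartheta_p|\le C\min\{1,\eps_1/|X_x|\}.
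\end{equation}
The variable $X_x$ is complex Gaussian with variance at least $1$. So the right-hand side has second moment at most $Ct\eps_1^2$. Adding the failure probability gives $\E|\eta_{xx'}|^2\le Ct\eps_1^2\le\eps^2$ for large $t$. This is (S2).

\smallskip
\emph{d) Dependence.} Let $F^{(r)}(z)=\int_{|w-z|\le r\ell/4}\mathcal K(z,w)\,W(dw)$. Since $\ell\asymp\sqrt t$, we have $\E|F(z)-F^{(r)}(z)|\le Ce^{-c'r^2t}$ for some $c'>0$.

Condition on $W$ and $\Omega$. Couple each $y_\lambda$ optimally with $|F^{(r)}(\lambda)|+\sigma\tilde\xi_\lambda$, and each $X_x$ with $F^{(r)}(x)+\sigma\tilde\zeta_x$, independently for all sites. The new noise variables are standard Gaussians, independent of each other and of $(W,\Omega)$. Each coupling fails with probability at most $C\sigma^{-1}e^{-c'r^2t}$.

Define $\eta^{(r)}$ from the new variables, with the same coins. One edge involves $O(t^d)$ sites, all within distance $C\ell$ of it. Choose $r_0$ large, independently of $t$. For $r\ge r_0$ we then have
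\[
\Pp(\eta^{(r)}_{xx'}\ne\eta_{xx'})\le Ct^d\sigma^{-1}e^{-c'r^2t}\le\eps^6e^{-r}.
\]
Moreover, edge sets at distance greater than $r$ involve disjoint parts of $W$, of the jitter, of the noise and of the coins. This is (S3).

\smallskip
\emph{e) The estimator.} Let $I$ be a smallest cube of grid points such that the cubes of side $\ell$ centered at its points cover $Q_L$. Compute $\hat\theta$ on $I$ by Proposition \ref{prop:sync}. For $z$ in the cube centered at $x\in I$, let $\hat F(z)$ be the nearest point to
\[
e^{i(\hat\theta_x-\arg G_x(x))}\,G_x(z)
\]
in the closed disc of radius $t$ about $0$. Let $\alpha$ be the optimal shift in Proposition \ref{prop:sync}. Suppose that \eqref{eq:local} holds at $x$, that $|\zeta'_x|\le t$ and that $|F(z)|\le t$. Then by \eqref{eq:phase},
\[
|\hat F(z)-e^{i\alpha}F(z)|\le\eps_1+t\,|\hat\theta_x-\theta_x-\alpha|+Ct\min\{1,\eps_1/|X_x|\}.
\]
On the complementary event the error is at most $t+|F(z)|$. That event contributes at most $Ct^2e^{-2t}$ to the mean square.

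Now average over $Q_L$. If $I$ is a single point, the middle term vanishes. Otherwise the covering cubes have total volume at most $CL^m$, and Proposition \ref{prop:sync} applies. In both cases
\[
\mathcal R_L(\hat F)\le Ct^2\eps^2g(L)\le\sigma^{2-5\delta}g(L)
\]
for small $\sigma$. Only local problems within distance $C\ell$ of $Q_L$ are needed. The operation count follows from Remark \ref{rem:cost} and Proposition \ref{prop:sync}.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We condition throughout on the sampling positions and on any randomness of the estimator.

\subsection{The noise threshold}
Let $x,x'\in Q_L$ with $|x-x'|\ge L/10$. We first show that $Z=F(x)\overline{F(x')}$ cannot be estimated well. By shift invariance we may take $x=0$. For $a\in(0,1]$ and $k\in\N_0$, define
\[
\psi(k)=a\Big(1-\frac{\log(1+k)}{\log L}\Big)_+\quad(d=1),\qquad\qquad\psi(k)=a\,1_{\{k=0\}}\quad(d\ge2).
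\]
The field $F'=\sum_ke^{i\psi(|k|)}\zeta_k\ee_k$ has the same law as $F$. By \eqref{eq:poisson},
\[
\E\big(|F'(z)|-|F(z)|\big)^2\le\min_\vartheta\E|F'(z)-e^{i\vartheta}F(z)|^2\le\Var\psi(N_z).
\]
If $d\ge2$, the sum of these variances over $z\in\Omega$ is at most $a^2\sum_\lambda|\ee_0(\lambda)|^2\le Ca^2$. If $d=1$, we use the Poincar\'e inequality for the Poisson law,
\[
\Var\psi(N_z)\le\pi|z|^2\,\E\big(\psi(N_z+1)-\psi(N_z)\big)^2,
\]
and the identity $\pi|z|^2\,\Pp(N_z=k)=(k+1)|\ee_{k+1}(z)|^2$. They give
\[
\sum_{\lambda\in\Omega}\Var\psi(N_\lambda)\le\frac{a^2}{\log^2L}\sum_{k<L}\frac1{k+1}\sum_{\lambda\in\Omega}|\ee_{k+1}(\lambda)|^2\le\frac{Ca^2}{\log L}.
\]

Let $y'$ be the data generated by $F'$. In both cases, the relative entropy between the laws of $(F,y)$ and $(F,y')$ is at most $Ca^2/(\sigma^2g(L))$. Take $a=c\min\{1,\sigma\sqrt{g(L)}\}$ with $c$ small. By Pinsker's inequality, the two laws are within $0.1$ in total variation.

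We have $F'(0)=e^{ia}F(0)$ and $\E|F'(x')-F(x')|^2\le a^2\,\Pp(N_{x'}<L)$. The last probability tends to $0$ as $L\to\infty$. So for large $L$, with probability at least $0.9$,
\[
|F(0)|\ge0.1,\qquad|F(x')|\ge0.1,\qquad|F'(x')-F(x')|\le0.04a .
\]
On this event $Z'=F'(0)\overline{F'(x')}$ satisfies $|Z'-Z|\ge a/200$.

Let $\hat Z$ be any estimator, and put $p=\Pp(|\hat Z(y)-Z|\ge a/400)$. Then $\hat Z(y')$ misses $Z'$ by $a/400$ or more with probability $p$. It misses $Z$ by that much with probability at most $p+0.1$. Hence $0.9\le2p+0.1$, and so $\E|\hat Z-Z|\ge a/1000$.

Apply this to $\hat Z=\hat F(x)\overline{\hat F(x')}$ and average over $x,x'\in Q_L$. At least half of all pairs satisfy $|x-x'|\ge L/10$. By the Cauchy--Schwarz inequality, the average of $\E|\hat Z-Z|$ is at most $\mathcal R_L+2\sqrt{\mathcal R_L}$. Therefore $\mathcal R_L\ge ca^2$, which is (i).

\subsection{The density threshold}
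Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of the compression of $1_{Q_L}$ to $\F^2$, with orthonormal eigenfunctions $\phi_j$. We have
\[
\sum_j\mu_j=L^m,\qquad\sum_j\mu_j^2=\iint_{Q_L\times Q_L}e^{-\pi|z-w|^2}\,dz\,dw=L^m-O(L^{m-1}).
\]
So the number $n$ of eigenvalues $\mu_j\ge1/2$ is at least $L^m-O(L^{m-1})$.

Expand $F=\sum\zeta_j\phi_j$, where the $\zeta_j$ are again independent standard complex Gaussians. Let $\zeta=(\zeta_1,\dots,\zeta_n)$. The $\phi_j$ are also orthogonal in $L^2(Q_L)$, with squared norms $\mu_j$. Projecting $\hat F$ onto $\phi_1,\dots,\phi_n$ in that space gives an estimator $\hat\zeta$ with
\[
\E\min_\theta|\hat\zeta-e^{i\theta}\zeta|^2\le2L^m\mathcal R_L .
\]
Round the optimal $\theta$ to a multiple $\bar\theta$ of $\sigma$. It takes at most $7/\sigma$ values. For large $L$ we get $\E|e^{-i\bar\theta}\hat\zeta-\zeta|^2\le n(5\mathcal R_L+2\sigma^2)$.

Each sample carries at most $\frac12\log(1+\sigma^{-2})$ nats of information about $F$. The rate-distortion bound for Gaussian vectors \cite{CT} therefore yields
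\[
n\log\frac1{5\mathcal R_L+2\sigma^2}\le I(\zeta;y,\bar\theta)\le\frac{DL^m}2\log(1+\sigma^{-2})+\log\frac7\sigma .
\]
For large $L$ and small $\sigma$, this implies $5\mathcal R_L+2\sigma^2\ge\sigma^{(D+D')/2}$. Since $D<D'<2$, we conclude that $\mathcal R_L\ge\sigma^{D'}$ for small $\sigma$. This is (ii).\qed

\begin{thebibliography}{99}
\bibitem{AMMSS} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly, N. Srivastava, Group synchronization on grids, arXiv:1706.08561.
\bibitem{AG} R. Alaifari, P. Grohs, Phase retrieval in the general setting of continuous frames for Banach spaces, SIAM J. Math. Anal. 49 (2017).
\bibitem{AW} R. Alaifari, M. Wellershoff, Phase retrieval from sampled Gabor transform magnitudes: counterexamples, J. Fourier Anal. Appl. 28 (2022).
\bibitem{AY} R. Alaifari, Y. Yang, Multi-window approaches for direct and stable STFT phase retrieval, arXiv:2410.05486.
\bibitem{BDPTR} S. Bertolini, J. de Dios Pont, B. Pineau, M. A. Taylor, J. P. G. Ramos, $L^2$-stability for STFT phase retrieval, arXiv:2605.20527.
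\bibitem{BG} Yu. A. Brudnyi, M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, Math. USSR-Izv. 7 (1973).
\bibitem{CCD} J. Cahill, P. G. Casazza, I. Daubechies, Phase retrieval in infinite-dimensional Hilbert spaces, Trans. Amer. Math. Soc. Ser. B 3 (2016).
\bibitem{CLSZ} T. Chen, H. Lu, W. Sun, Y. Zhao, Algorithmic implementation of multi-window STFT phase retrieval, arXiv:2609.35329.
\bibitem{CT} T. M. Cover, J. A. Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006.
\bibitem{DGLT} J. de Dios Pont, J. Greilhuber, L. Liehr, M. A. Taylor, Phase retrieval from a uniformly discrete point set, arXiv:2609.28341.
\bibitem{DJ} L. Demanet, V. Jugnon, Convex recovery from interferometric measurements, IEEE Trans. Comput. Imaging 3 (2017).
\bibitem{EA} A. El Alaoui, Efficient $\Z_2$ synchronization on $\Z^d$ under symmetry-preserving side information, arXiv:2106.02111.
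\bibitem{GS} C. Garban, T. Spencer, Continuous symmetry breaking along the Nishimori line, J. Math. Phys. 63 (2022).
\bibitem{GJ} P. W. Goldberg, M. R. Jerrum, Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers, Mach. Learn. 18 (1995).
\bibitem{Gro} K. Gr\"ochenig, Foundations of Time-Frequency Analysis, Birkh\"auser, 2001.
\bibitem{GL1} P. Grohs, L. Liehr, On foundational discretization barriers in STFT phase retrieval, J. Fourier Anal. Appl. 28 (2022).
\bibitem{GL2} P. Grohs, L. Liehr, Stable Gabor phase retrieval in Gaussian shift-invariant spaces via biorthogonality, Constr. Approx. 59 (2024).
\bibitem{GLR} P. Grohs, L. Liehr, M. Rathmair, Phase retrieval in Fock space and perturbation of Liouville sets, Rev. Mat. Iberoam. (2025).
\bibitem{GR1} P. Grohs, M. Rathmair, Stable Gabor phase retrieval and spectral clustering, Comm. Pure Appl. Math. 72 (2019).
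\bibitem{GR2} P. Grohs, M. Rathmair, Stable Gabor phase retrieval for multivariate functions, J. Eur. Math. Soc. 24 (2022).
\bibitem{IMP} M. A. Iwen, S. Merhi, M. Perlmutter, Lower Lipschitz bounds for phase retrieval from locally supported measurements, arXiv:1806.08262.
\bibitem{IPSV} M. A. Iwen, B. Preskitt, R. Saab, A. Viswanathan, Phase retrieval from local measurements: improved robustness via eigenvector-based angular synchronization, Appl. Comput. Harmon. Anal. 48 (2020).
\bibitem{JR} P. Jaming, M. Rathmair, Gabor phase retrieval via semidefinite programming, arXiv:2310.11214.
\bibitem{Jan} A. J. E. M. Janssen, Duality and biorthogonality for Weyl--Heisenberg frames, J. Fourier Anal. Appl. 1 (1995).
\bibitem{Lyu} Yu. I. Lyubarskii, Frames in the Bargmann space of entire functions, Adv. Soviet Math. 11 (1992).
\bibitem{MLKZ} A. Maillard, B. Loureiro, F. Krzakala, L. Zdeborov\'a, Phase retrieval in high dimensions: statistical and computational phase transitions, NeurIPS 33 (2020).
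\bibitem{MW} N. D. Mermin, H. Wagner, Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models, Phys. Rev. Lett. 17 (1966).
\bibitem{Ren} J. Renegar, On the computational complexity and geometry of the first-order theory of the reals, Part I, J. Symbolic Comput. 13 (1992).
\bibitem{SW} K. Seip, R. Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II, J. Reine Angew. Math. 429 (1992).
\bibitem{VC} V. N. Vapnik, A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, Theory Probab. Appl. 16 (1971).
\bibitem{War} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968).
\end{thebibliography}

\end{document}
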